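\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
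\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hodge filtrations of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buch's formula for the structure sheaf of a quiver variety computes, up to duality, the first step of the Hodge filtration on its intersection cohomology $D$-module. We prove a formula for every step. The quiver coefficients become polynomials in a variable $q$. We show that these polynomials have alternating signs and are palindromic and unimodal, and we write them as cancellation-free sums in terms of Kazhdan-Lusztig theory. Except for unimodality, the formula and its positivity extend to invariant varieties of nilpotent representations of any quiver. Examples show that unimodality fails in this generality and that nilpotency cannot be omitted.
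\end{abstract}

\maketitle

\section{Introduction}

Consider a chain $E_0 \to E_1 \to \dots \to E_n$ of maps between vector bundles on a non-singular complex variety $X$. Let $r = \{r_{ij}\}$ be the ranks of the composite maps in some chain of vector spaces with dimensions $r_{ii} = \rank E_i$. The \emph{quiver variety} $\Omega_r \subset X$ is the locus where $\rank(E_i \to E_j) \leq r_{ij}$ for all $i<j$. Its expected codimension is $d = d(r) = \sum_{i<j} (r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij})$. Extending his cohomological formula with Fulton \cite{BF}, Buch \cite{B02} proved that
\begin{equation}\label{eqn:buch}
 [\cO_{\Omega_r}] = \sum_\mu c_\mu(r)\, G_{\mu_1}(E_1-E_0) \cdots G_{\mu_n}(E_n-E_{n-1})
\end{equation}
in the Grothendieck ring $K^\circ X$ whenever $\Omega_r$ has this codimension. Here $\mu$ runs through finitely many sequences of partitions, and the $G_\lambda$ are stable Grothendieck polynomials. He conjectured that $(-1)^{|\mu|-d} c_\mu(r) \geq 0$, where $|\mu| = \sum |\mu_i|$. This was proved for $|\mu|=d$ by Knutson, Miller, and Shimozono \cite{KMS}, and in general by Buch \cite{B05} and Miller \cite{Mi}.

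The structure sheaf is the first of an infinite sequence of invariants. Suppose the bundle maps are sufficiently general. The intersection cohomology $D$-module $\IC_{\Omega_r}$ carries Saito's Hodge filtration $F_d \subset F_{d+1} \subset \cdots$ by coherent sheaves. Since $\Omega_r$ has rational singularities \cite{LM}, the sheaf $F_d$ is dual to $\cO_{\Omega_r}$. Thus $[\cO_{\Omega_r}]$ is the constant term of the \emph{Hodge series}
\[ [\Omega_r]_q = (-1)^d \sum_{p \geq 0} q^p\, [\gr^F_{d+p} \IC_{\Omega_r}]^\vee \ \in\ K^\circ X[[q]] \,. \]
When $X$ is projective this series determines, for example, the $\chi_y$-genus of the intersection cohomology of $\Omega_r$.

The main theorem of this paper (Theorem \ref{thm:main}) is the formula
\begin{equation}\label{eqn:main}
 [\Omega_r]_q = \sum_\mu c_\mu(r;q)\, H_{\mu_1}(E_1-E_0) \cdots H_{\mu_n}(E_n-E_{n-1}) \,.
\end{equation}
Here $H_\lambda$ is the symmetric function given by the Hodge series of a Schubert variety in a Grassmannian, and (\ref{eqn:main}) becomes (\ref{eqn:buch}) at $q=0$. The coefficients are polynomials which satisfy a strong form of the sign conjecture. With $\delta = |\mu|-d$ we prove that
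\begin{gather*}
 (-1)^{\delta} c_\mu(r;q) = a_0 + a_1 q + \dots + a_\delta q^\delta \,, \quad\text{where} \\
 a_p = a_{\delta-p} \quad\text{and}\quad 0 \leq a_0 \leq a_1 \leq \dots \leq a_{\lfloor \delta/2 \rfloor} \,.
\end{gather*}
The theorem of Buch and Miller is the first of these inequalities. The sum (\ref{eqn:main}) can have infinitely many non-zero coefficients, but it is finite in each Hodge degree: if $a_p \neq 0$, then $\mu_i$ has at most $r_{ii}+p$ rows and $r_{i-1,i-1}+p$ columns. Both bounds can be attained for every $p$. We also give an explicit formula for $c_\mu(r;q)$, as a sum in which each term already has the stated sign, symmetry, and unimodality.

Formula (\ref{eqn:main}) has a version for every quiver, with oriented cycles allowed, and every irreducible invariant variety of nilpotent representations (Theorem \ref{thm:general}). The signs, the symmetry, and the finiteness in each degree persist, with no assumption on singularities. The shape of this version is the one proposed by Buch \cite{B08} for structure sheaves and acyclic quivers. We show that unimodality fails for a Kronecker quiver, and that the signs can fail without nilpotency. We do not know whether unimodality holds for all Dynkin quivers. Our explicit formula takes Kazhdan-Lusztig polynomials as input, and we have not found a rule that counts tableaux.

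Several related classes have been studied before. The Hodge series is a normalization of the motivic Chern class \cite{BSY} of the intersection complex; see \cite[Prop.~4.2]{DM}. Motivic Chern classes were computed for determinantal loci by Feh\'er, Rim\'anyi, and Weber \cite{FRW}, for vexillary loci by Anderson, Chen, and Tarasca \cite{ACT}, and for orbits of Dynkin quivers, as products in a Hall algebra, by Rim\'anyi \cite{Ri}. Elkin \cite{E1,E2} has combinatorial formulas for the Chern-Schwartz-MacPherson classes of type A orbits. For $n=1$ the Hodge filtration itself was determined by Perlman and Raicu \cite{PR}. To our knowledge, an expansion such as (\ref{eqn:main}) has not been given. On flag varieties the Hodge series of Schubert varieties are, up to normalization, the Kazhdan-Lusztig Schubert classes of Lenart and Zainoulline \cite{LZ}, as follows from work of Lenart, Su, Zainoulline, and Zhong \cite{LSZZ}.

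In outline, our proof of unimodality follows a known route to quiver coefficients. One passes to a Schubert variety by Zelevinsky's map \cite{Ze}, as in the ratio formula of \cite{KMS}, and splits its polynomial into blocks of variables as in \cite{BKTY,B05}. The pieces are then expanded by transition, as was done in $K$-theory by Lascoux \cite{La} and by Knutson and Yong \cite{KY}. The main task is to find a transition formula that sees the entire Hodge filtration. We obtain it by sending one matrix entry to infinity. The resulting nearby cycles are unipotent and of Tate type, and their monodromy supplies the unimodality.

Section \ref{sec:hodge} introduces Hodge series and the functions $H_\lambda$. Section \ref{sec:kl} defines the polynomials which appear in the explicit formula. In Section \ref{sec:formula} we state the main theorems and derive them from four auxiliary results, and Section \ref{sec:examples} contains the examples. The auxiliary results are proved in the last four sections.

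\section{Hodge series}\label{sec:hodge}

All varieties are quasi-projective over $\C$. We use Saito's algebraic mixed Hodge modules \cite{S88,S90}. Our $D$-modules are left modules, and the Hodge filtration of the constant module $\cO_X$ jumps in degree zero. For a mixed Hodge module $\cM$ on a non-singular variety $X$ we set
\[ \kappa(\cM) = \sum_p q^p\, [\gr^F_p \cM]^\vee \ \in\ K^\circ X((q)) \,, \]
where $\vee$ is the duality of $K^\circ X$. This is additive in exact sequences, so it extends to complexes, and $\kappa(\cM(1)) = q\,\kappa(\cM)$. If $Y \subset X$ is closed of pure codimension $c$, then $\IC_Y$ denotes its intersection cohomology module, which is pure of weight $\dim Y$. The \emph{Hodge series} of $Y$ is
\[ [Y]_q = (-q)^{-c}\, \kappa(\IC_Y) \,. \]
A morphism $f : X' \to X$ of non-singular varieties is called \emph{transversal} to $Y$ if it is transversal to the strata of some Whitney stratification of $Y$. We need the following standard facts.

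\begin{enumerate}
\item[(H1)] The first non-zero step of $\IC_Y$ is $F_c = \pi_* \omega_{\widetilde Y} \otimes \omega_X^{-1}$, where $\pi : \widetilde Y \to Y$ is a resolution \cite{S91}. By duality, $[Y]_q$ is therefore a power series with constant term $[R\pi_*\cO_{\widetilde Y}]$.
\item[(H2)] If $f$ is transversal to $Y$, then $f^*[Y]_q = [f^{-1}Y]_q$. Indeed, $f$ is non-characteristic for $\IC_Y$, so the Hodge filtration pulls back with no higher Tor sheaves \cite[\S3.5]{S88}, \cite{Sch}.
\item[(H3)] The Hodge filtration of an external product is the product filtration, so $[Y \times Y']_q = [Y]_q \boxtimes [Y']_q$.
\item[(H4)] If $f : X \to X'$ is projective and $\cM$ is pure, then the filtered complex underlying $f_*\cM$ is strict and is the direct sum of its shifted cohomology modules \cite[5.3.1]{S88}. In terms of right $D$-modules, its $p$th graded piece is $Rf_*$ of a finite $\cO_X$-linear complex built from the sheaves
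\[ \gr^F_k \cM \otimes \textstyle\bigwedge^i T_X \otimes \Sym^j f^*T_{X'} \,, \qquad k+i+j = p \,. \]
This is Laumon's formula; see \cite{PS}.
\end{enumerate}

Write $\lambda_{-q}E = \sum (-q)^i [\bigwedge^i E]$. When $f$ is smooth and projective of relative dimension $m$, (H4) and Serre duality give
\begin{equation}\label{eqn:push}
 \kappa(f_*\cM) = (-q)^{-m} f_*\big( \kappa(\cM) \cdot \lambda_{-q} T_f^\vee \big) \,.
\end{equation}
If $X$ is projective, this and Poincar\'e duality show that
\begin{equation}\label{eqn:genus}
 \chi\big(X, [Y]_q \cdot \lambda_{-q} T_X^\vee\big) = \sum_{i,p} (-1)^i \dim \gr_F^p IH^i(Y)\, q^p \,.
\end{equation}

Let a connected group $G$ act linearly on a vector space $U$, and let $Y \subset U$ be closed, irreducible, and $G$-stable. A principal $G$-bundle on $X$ gives associated bundles $Y_X \subset U_X$. Since $K^\circ U_X = K^\circ X$, we may regard $[Y_X]_q$ as an element of $K^\circ X[[q]]$. We call it the \emph{series of $Y$} for the given bundle. By (H2) it commutes with all pullbacks in $X$, and it equals $[s^{-1}Y_X]_q$ for any section $s$ of $U_X$ which is transversal to $Y_X$. A general section has this property when $U_X$ is globally generated. Because $Y$ has a $G$-stable Whitney stratification, a map to $U$ is transversal to $Y$ as soon as it is transversal to the orbits in $Y$.

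For instance, the zero section of a line bundle $L$ has $\gr^F_{p+1} = L^{p+1}$, so its series is
\begin{equation}\label{eqn:root}
 x = \frac{1-L^{-1}}{1-qL^{-1}} \,, \qquad\text{and}\qquad L^{-1} = \frac{1-x}{1-qx} \,.
\end{equation}
We call $x$ the \emph{root} of $L$, and define the roots of a vector bundle by the splitting principle. Jouanolou's device allows us to assume that $X$ is affine, in which case all vector bundles are pulled back from Grassmannians. It follows that, if $G$ is a product of general linear groups, then the series of $Y$ is a universal power series over $\Z[[q]]$ in the roots of the bundles, symmetric in the roots of each one. Its form of lowest degree is the equivariant cohomology class of $Y$. To see this, note that $\gr^F_{c+p}\IC_Y$ has the generic rank of $\Sym^p$ of the normal bundle, so $[Y]_q$ equals $(1-q)^{-c}[\cO_Y]$ up to classes supported in higher codimension.

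The \emph{diagram} of a permutation $w \in S_\infty$ is $\{(i,j) \mid j<w(i),\ i<w^{-1}(j)\}$. It fits in an $a \times b$ rectangle exactly when $w$ has no descent beyond $a$ and $w^{-1}$ has none beyond $b$. In this case the \emph{matrix Schubert variety} $X_w$ consists of the $a \times b$ matrices whose upper-left $i \times j$ submatrices have rank at most $r_w(i,j) = \#\{k \leq i \mid w(k) \leq j\}$. These varieties have codimension $\ell(w)$. They are the orbit closures for the group $\BB$ of lower triangular row operations and upper triangular column operations. Only the conditions where $i$ is a descent of $w$ and $j$ is a descent of $w^{-1}$ are needed \cite{Fu}.

Let $\fH_w(x)$ be the series of $X_w$ for the bundle $\Hom(\cO^b, L_1 \oplus \dots \oplus L_a)$, where $x_i$ is the root of $L_i$. It is independent of $a$ and $b$. Its lowest form is the Schubert polynomial of $w$, and at $q=0$ it is the Grothendieck polynomial, by (H1) and \cite[Thm.~2.1]{B02}. Notice that expansions of a power series in terms of the $\fH_w$ are unique.

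If the partition $\lambda$ has at most $a$ rows, we put $H_\lambda(x_1,\dots,x_a) = \fH_{w_\lambda}$, where $w_\lambda$ is the Grassmannian permutation for $\lambda$ with descent at position $a$. Otherwise we put $H_\lambda(x_1,\dots,x_a)=0$. This series is symmetric. The map $\beta \mapsto 1 \oplus \beta$ on matrices is transversal to the orbits for arbitrary row operations and upper triangular column operations. Hence $H_\lambda(x_1,\dots,x_a,0) = H_\lambda(x_1,\dots,x_a)$, so $H_\lambda$ is a symmetric function, with lowest form $s_\lambda$. We define $H_\lambda(F-E)$ by evaluating it on the difference of the alphabets of roots of $F$ and $E$. This is unchanged when the same bundle is added to $E$ and $F$, or when a trivial bundle is added to one of them. At $q=0$ it is $G_\lambda(F-E)$.

On a Grassmannian with universal quotient $\cQ$, the non-zero elements $H_\lambda(\cQ)$ are the Hodge series of the Schubert varieties, and they form a basis over $\Z[[q]]$. The duality of Grassmannians gives the first of the identities
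\begin{equation}\label{eqn:Hprops}
 H_\lambda(-E) = H_{\lambda'}(E^\vee) \,, \qquad
 H_{\lambda + (\sigma)^a}(x_1,\dots,x_a) = (x_1 \cdots x_a)^\sigma H_\lambda(x_1,\dots,x_a) \,.
\end{equation}
The second follows from (H3), since adding the rectangle $(\sigma)^a$ to $\lambda$ amounts to prefixing $\sigma$ zero columns to the matrices.

\section{Kazhdan-Lusztig polynomials}\label{sec:kl}

For $\delta \geq 0$, let $\cS_\delta$ be the set of polynomials $\sum_{p=0}^\delta a_p q^p$ with integer coefficients $a_p = a_{\delta-p} \geq 0$. Let $\cU_\delta \subset \cS_\delta$ consist of the unimodal ones, that is, the sums of strings $q^p + q^{p+1} + \dots + q^{\delta-p}$. Both sets are $\{0\}$ when $\delta<0$. We have $\cU_\delta \cdot \cU_\epsilon \subset \cU_{\delta+\epsilon}$.

Our formula involves two families of polynomials. The first comes from the Hecke algebra of $S_\infty$ over $\Z[q]$, with $(T_i+1)(T_i-q)=0$. We use the signed Kazhdan-Lusztig basis $u_w = (-1)^{\ell(w)} \sum_{v \leq w} P_{v,w}(q)\, T_v$ and write $u_i = u_{s_i}$. By \cite{KL79} we have
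\begin{equation}\label{eqn:klmult}
 u_v u_i = \begin{cases}
 -(1+q)\, u_v & \text{if $vs_i<v$,} \\
 u_{vs_i} + \sum_{w<v,\ ws_i<w} \mathsf m(w,v)\, q^{(\ell(v)-\ell(w)+1)/2}\, u_w & \text{if $vs_i>v$,}
 \end{cases}
\end{equation}
where $\mathsf m$ is the Kazhdan-Lusztig $\mu$-function, and similarly for $u_iu_v$. Define
\[ u_{v_1} u_{v_2} \cdots u_{v_k} = \sum_w h^w_{v_1,\dots,v_k}\, u_w \,. \]
The decomposition theorem and the relative hard Lefschetz theorem for the convolution map \cite{BBD,Sp} imply that
\begin{equation}\label{eqn:hpos}
 (-1)^\delta\, h^w_{v_1,\dots,v_k} \in \cU_\delta \qquad \text{for } \delta = \ell(v_1)+\dots+\ell(v_k) - \ell(w) \,.
\end{equation}

For the second family, let $I_{wv}(q) = P_{w_0v,\,w_0w}(q)$, where $w_0$ is the longest element of a symmetric group containing $v$ and $w$. The local intersection cohomology of $X_w$ at a general point of $X_v$ is even, is of type $(i,i)$ in degree $2i$, and has Poincar\'e polynomial $I_{wv}$ \cite{KL80}.

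Fix $b \geq 1$. For $k \geq 1$ and $0 \leq j \leq b$, let $D(k,j)$ be the Young diagram with $k-1$ rows of length $b$ and one row of length $j$. Let $S(k,j)$ be the finite set of permutations whose diagram is contained in $D(k,j)$. Suppose $j \geq 1$. If $v \in S(k,j-1)$ and $v(k)=j$, we let $v^+ \in S(k,j)$ be obtained by exchanging $v(k)$ with the smallest larger value among $v(k+1), v(k+2), \dots$. Given $w \in S(k,j)$, define polynomials $g_{wy}$ by the unitriangular system
\begin{equation}\label{eqn:gdef}
 \sum_{y \in S(k,j-1)} g_{wy}\, I_{yv} = \begin{cases}
 q\, I_{wv} & \text{if $v(k) \neq j$,} \\
 (q-1)\, I_{wv} + I_{wv^+} & \text{if $v(k)=j$,} \end{cases}
\end{equation}
where $v$ runs through $S(k,j-1)$. The \emph{transition matrix} of the box $(k,j)$ has entries
\begin{equation}\label{eqn:tdef}
 t_{wv} = \frac{q^{\ell(v)-\ell(w)+1}\, g_{wv}(q^{-1}) - g_{wv}(q)}{1-q} \,, \qquad w \in S(k,j),\ v \in S(k,j-1) \,.
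\end{equation}

\begin{example}
Take $k=j=b=2$ and $w=132$. For $v = 123$, $213$, $231$, $312$, $321$, the right side of (\ref{eqn:gdef}) is $1,0,q,q,2q$, and $g_{wv}$ is $1,-1,q,q,0$. Thus $t_{w,213}=1$, and the other entries $t_{wv}$ vanish.
\end{example}

Finally, let $v \in S_\infty$ and $k \geq 0$. Choose an $a \times b$ rectangle containing the diagram of $v$, with $a \geq k$. Remove the boxes in rows $a, a-1, \dots, k+1$ one at a time, each row from right to left, and multiply their transition matrices in this order. We let $\tau^k_{vy}$ denote the $(v,y)$ entry of the product. Corollary \ref{cor:truncate} will show that it does not depend on the rectangle.

\section{A formula for quiver varieties}\label{sec:formula}

In this section $\Omega_r$ denotes the quiver variety in the vector space of all chains of linear maps with dimensions $e_i = r_{ii}$, and $[\Omega_r]_q$ is its series for bundles $E_0,\dots,E_n$ of these ranks. The constant term is the class computed in \cite[Thm.~4.1]{B02}. For bundle maps transversal to $\Omega_r$, the whole series is the Hodge series of the degeneracy locus, as in the introduction.

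Divide the rows of a matrix into blocks of sizes $e_n,\dots,e_1$ and the columns into blocks of sizes $e_0,\dots,e_{n-1}$. Let $w(r)$ be the shortest permutation such that, for $1 \leq i,j \leq n$,
\begin{equation}\label{eqn:zel}
 r_{w(r)}(e_n+\dots+e_i,\ e_0+\dots+e_{j-1}) = \begin{cases}
 e_i+\dots+e_{j-1} + r_{i-1,j} & \text{if $i \leq j$,} \\ 0 & \text{if $i>j$.} \end{cases}
\end{equation}
This is a form of Zelevinsky's permutation. Set $\sigma_i = e_0+\dots+e_{i-2}$.

\begin{thm}\label{thm:main}
There are unique polynomials $c_\mu(r;q) \in \Z[q]$, unchanged when the same constant is added to all $r_{ij}$ with $i \leq j$, such that
\[ [\Omega_r]_q = \sum_\mu c_\mu(r;q)\, H_{\mu_1}(E_1-E_0) \cdots H_{\mu_n}(E_n-E_{n-1}) \]
for all bundles $E_i$ of ranks $e_i$. They have the following properties.
\begin{enumerate}
\item[(a)] The constant term $c_\mu(r;0)$ is the coefficient $c_\mu(r)$ of \eqref{eqn:buch}.
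\item[(b)] We have $(-1)^\delta c_\mu(r;q) \in \cU_\delta$, where $\delta = |\mu|-d(r)$.
\item[(c)] If $q^p$ occurs in $c_\mu(r;q)$, then $\mu_i$ has at most $e_i+p$ rows and at most $e_{i-1}+p$ columns for each $i$.
\item[(d)] Add a constant to $r$ so that each $\mu_i$ has at most $e_i$ rows. Let $y_i$ be the Grassmannian permutation for $\mu_i + (\sigma_i)^{e_i}$ with descent at position $e_i$. Then
\begin{equation}\label{eqn:explicit}
 c_\mu(r;q) = \sum_{v_1,\dots,v_n} h^{w(r)}_{v_n,\ 1^{e_n} \times v_{n-1},\ \dots,\ 1^{e_n+\dots+e_2} \times v_1}\ \prod_{i=1}^n \tau^{e_i}_{v_i y_i} \,.
\end{equation}
This sum has finitely many non-zero terms, and each lies in $(-1)^\delta \cU_\delta$.
\end{enumerate}
\end{thm}

When $n=1$ the permutation $w(r)$ is Grassmannian, and the formula reduces to a Thom-Porteous formula $[\Omega_r]_q = H_R(E_1-E_0)$ with $R = (e_0-r_{01})^{e_1-r_{01}}$.

We begin with the part of the theorem that holds for every finite quiver $Q$. Given vector spaces $E_i$ of dimensions $e_i$ at the vertices, set $M_i = \bigoplus_{\alpha : j \to i} E_j$. The space of representations is $V = \bigoplus_i \Hom(M_i,E_i)$. Following \cite{B08}, a \emph{quiver cycle} is a closed irreducible subvariety of $V$ which is stable under $\prod \GL(E_i)$. We call it \emph{nilpotent} if all sufficiently long paths act by zero at each of its points. This is automatic when $Q$ has no oriented cycles.

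\begin{thm}\label{thm:general}
Let $\Omega \subset V$ be a nilpotent quiver cycle of codimension $d$. There are polynomials $c_\mu(\Omega;q) \in (-1)^{|\mu|-d}\cS_{|\mu|-d}$, indexed by families of partitions $\mu = (\mu_i)$, such that
\begin{equation}\label{eqn:general}
 [\Omega]_q = \sum_\mu c_\mu(\Omega;q) \prod_i H_{\mu_i}(E_i-M_i)
\end{equation}
for all bundles $E_i$ of ranks $e_i$. Furthermore, there are integers $e'_i$ such that $q^p$ occurs in $c_\mu(\Omega;q)$ only if each $\mu_i$ has at most $e_i+p$ rows and $e'_i+p$ columns.
\end{thm}

If $Q$ is acyclic and $\Omega$ has rational singularities, then the bound on the rows identifies the constant terms $c_\mu(\Omega;0)$ with the coefficients defined in \cite{B08}.

The proof replaces representations by their projective presentations; spaces of presentations were studied by Derksen and Fei \cite{DF}. Let $J$ be the arrow ideal of the path algebra, and set $\Lambda = \C Q/J^{N}$, where $N$ exceeds both $\sum e_i$ and the number of vertices. For a family $A=(A_i)$ of vector spaces, let $P(A)$ be the projective $\Lambda$-module generated by $A_i$ at vertex $i$. The group $\GG = \Aut P(A) \times \Aut P(B)$ is connected and acts on
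\[ U(A,B) = \Hom_\Lambda(P(B),P(A)) = \bigoplus \Hom(B_j,A_i) \,, \]
where the sum has one term for each path from $i$ to $j$ of length less than $N$.

The standard presentation is the map $\zeta : V \to U(E,M)$ for which $\zeta(\phi)$ sends a vector $v$ in the summand of $M_i$ indexed by $\alpha$ to $\phi_\alpha(v) - \alpha \cdot v$. For $m \geq 0$, set $U_m = U(E \oplus C, M \oplus C)$, where $C_i = \C^m$ for all $i$. Let $Y_m \subset U_m$ be the closure of $\GG \cdot \{\zeta(\phi) \oplus 1 \mid \phi \in \Omega\}$. It is irreducible.

\begin{lemma}\label{lemma:present}
The map $\zeta$ is transversal to $Y_0$, and $\zeta^{-1}Y_0 = \Omega$. For $m \leq m'$, the map $\iota : U_m \to U_{m'}$ given by $\iota(\beta) = \beta \oplus 1$ is transversal to $Y_{m'}$, and $\iota^{-1}Y_{m'} = Y_m$.
\end{lemma}

\begin{proof}
Let $E_\phi$ be the representation given by $\phi \in V$. The cokernel of $\zeta(\phi)$ is $E_\phi/J^N E_\phi$, which has dimension vector $e$ exactly when $\phi$ is nilpotent. By semicontinuity, the cokernel of any point of $Y_0$ has dimension vector at least $e$. On the open subset of $Y_0$ where equality holds, the cokernels form a vector bundle of representations. A dense set of these are isomorphic to points of $\Omega$, so all of them are, as $\Omega$ is closed and invariant. This proves that $\zeta^{-1}Y_0 = \Omega$.

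Let $\beta = \zeta(\phi)$ with $\phi \in \Omega$. Since $P(M)$ is projective, the tangent space to the orbit of $\beta$ contains $\Hom_\Lambda(P(M), \operatorname{im}\beta)$. The quotient of $U_0$ by this subspace is $\Hom_\Lambda(P(M),E_\phi) = V$, and $d\zeta$ maps onto it. Hence $\zeta$ is transversal to $Y_0$.

Let $U^\circ \subset U_{m'}$ be the open set where the block between the added summands is invertible, and let $\rho : U^\circ \to U_m$ be the Schur complement of this block. Block elimination writes each $\gamma \in U^\circ$ as $g(\gamma) \cdot \iota(\rho(\gamma))$, where $g : U^\circ \to \GG$ is a morphism equal to $1$ on the image of $\iota$. So $\iota$ is transversal to all orbits. If $\gamma \in U^\circ$ lies in the orbit of $\iota(\beta)$, then $\rho(\gamma) \oplus 1$ and $\beta \oplus 1$ are isomorphic complexes. By the Krull-Schmidt theorem, $\rho(\gamma)$ then lies in the orbit of $\beta$. Taking closures, we get $Y_{m'} \cap U^\circ = \rho^{-1}Y_m$, and therefore $\iota^{-1}Y_{m'} = Y_m$.
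\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\Phi_m(A,B)$ be the series of $Y_m$ for families of bundles $A$ and $B$ of the appropriate ranks. The maps of Lemma \ref{lemma:present} are equivariant. It follows that $Y_m$ has codimension $d$, and that
\begin{equation}\label{eqn:stable}
 [\Omega]_q = \Phi_0(E,M) \,, \qquad \Phi_m(A,B) = \Phi_{m'}(A \oplus C, B \oplus C)
\end{equation}
for any bundles $C_i$ of rank $m'-m$.

Suppose first that $B$ is trivial. Since the lowest forms of the $H_\lambda$ are Schur polynomials, the universal series has a unique expansion $\Phi_m(A,B) = \sum c_\mu \prod H_{\mu_i}(A_i)$ in which $c_\mu \in \Z[[q]]$ and $\mu_i$ has at most $e_i+m$ rows. Taking $C$ trivial in (\ref{eqn:stable}) shows that $c_\mu$ is independent of $m$. We set $c_\mu(\Omega;q) = c_\mu$.

If $B$ is arbitrary, we may assume that $X$ is affine and choose $C$ such that $B \oplus C$ is trivial. Then (\ref{eqn:stable}) gives
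\begin{equation}\label{eqn:phi}
 \Phi_m(A,B) = \sum_\mu c_\mu \prod_i H_{\mu_i}(A_i \oplus C_i) = \sum_\mu c_\mu \prod_i H_{\mu_i}(A_i - B_i) \,,
\end{equation}
and (\ref{eqn:general}) follows.

Now let $B$ be trivial and let the $A_i$ be the universal quotients on a product of large Grassmannians. The bundle $U(A,B)$ is globally generated, so $\Phi_m(A,B)$ is the Hodge series of the locus where a general section meets $Y_m$. This locus is empty or of pure codimension $d$, and the $c_\mu$ are its coefficients in the Schubert basis. Proposition \ref{prop:signs} therefore shows that $(-1)^{|\mu|-d}c_\mu \in \cS_{|\mu|-d}$.

Let $e'$ be the dimension vector of the cokernel of $\Hom_\Lambda(\zeta(\phi),\Lambda)$ for general $\phi \in \Omega$. Assume that $q^p$ occurs in $c_\mu$, and take $m$ large and $B$ trivial. By Corollary \ref{cor:split}, every contribution to a monomial of degree $k$ in the roots in (\ref{eqn:phi}) has sign $(-1)^{k-d}$, so there is no cancellation. Since $H_\lambda$ contains the monomial $x^\lambda$ with coefficient one, the coefficient of $q^p$ in $\Phi_m$ has degree at least $(\mu_i)_1$ in a root of $A_i$. Proposition \ref{prop:degree} gives $(\mu_i)_1 \leq e'_i+p$. Taking $A$ trivial instead and using $H_\lambda(-B_i) = H_{\lambda'}(B_i^\vee)$, we find in the same way that $\mu_i$ has at most $e_i+p$ rows.
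\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply the construction above to $0 \to 1 \to \dots \to n$ and $\Omega_r$. In this case $U(A,B) = \bigoplus_{i \leq j} \Hom(B_j,A_i)$. We view its elements as matrices with row blocks $A_n,\dots,A_0$ and column blocks $B_0,\dots,B_n$, in which the blocks $(A_i,B_j)$ with $i>j$ are zero. The group $\GG$ consists of all block lower triangular row operations and block upper triangular column operations. Hence $Y_m$ is a matrix Schubert variety, defined by rank conditions at the corners of the blocks.

To find these ranks, consider the submatrix of $\zeta(\phi) \oplus 1$ with rows $A_n,\dots,A_i$ and columns $B_0,\dots,B_j$. It is zero if $i>j$. Otherwise its non-zero part is a map $B_i \oplus \dots \oplus B_j \to A_i \oplus \dots \oplus A_j$ with the same cokernel as $E_{i-1} \to E_j$, where $E_{-1}=0$. For $i=0$ this map is injective, so the corresponding rank conditions are vacuous. Thus $Y_m$ places no condition on the rows $A_0$, and $c_\mu = 0$ unless $\mu_0$ is empty. After deleting the rows $A_0$ and the columns $B_0$, the remaining conditions are exactly (\ref{eqn:zel}) for $r+m$. This proves the formula, and shows that its coefficients are the same for $r$ and $r+m$.

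For bounded $|\mu|$ and large ranks, the lowest forms $\prod s_{\mu_i}(E_i-E_{i-1})$ are linearly independent \cite[\S2.2]{BF}. This gives uniqueness. Since the integers $c_\mu(r)$ are also unchanged when a constant is added to $r$, it gives (a) as well.

At vertex $i \geq 1$, the map $\Hom_\Lambda(\zeta(\phi),\Lambda)$ goes from $E_i^\vee \oplus \dots \oplus E_n^\vee$ to $E_{i-1}^\vee \oplus \dots \oplus E_{n-1}^\vee$. On the common summand $E_i^\vee \oplus \dots \oplus E_{n-1}^\vee$ it is triangular with diagonal $-1$. So $e'_i \leq e_{i-1}$, which proves (c).

Finally take $m=0$ and $B$ trivial, and let $x^{(i)}$ be the $e_i$ roots of $A_i$. The variety $X_{w(r)}$ is obtained from $Y_0$ by deleting the rows $A_0$ and inserting $\sigma_i$ zero entries at the start of each row of $A_i$. By (H3) and (\ref{eqn:Hprops}) we get
\[ \fH_{w(r)}(x^{(n)},\dots,x^{(1)}) = \sum_\mu c_\mu(r;q) \prod_{i=1}^n H_{\mu_i+(\sigma_i)^{e_i}}(x^{(i)}) \,, \]
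where each $\mu_i$ has at most $e_i$ rows. Corollaries \ref{cor:split} and \ref{cor:truncate} give a second expansion of the left side in the products $\prod \fH_{y_i}(x^{(i)})$, where $y_i$ has no descent beyond $e_i$. These products have linearly independent lowest forms, so we may compare coefficients to obtain (\ref{eqn:explicit}). We have $\sum \ell(y_i) - \ell(w(r)) = |\mu|-d(r) = \delta$. By (\ref{eqn:hpos}) and Corollary \ref{cor:truncate}, each term of (\ref{eqn:explicit}) therefore belongs to $(-1)^\delta\cU_\delta$. This proves (d) and (b).
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that there can be infinitely many non-zero coefficients, and that the bounds of Theorem \ref{thm:main}(c) are attained.

\begin{example}
Let $n=2$, $e=(1,2,1)$, $r_{01}=r_{12}=1$, and $r_{02}=0$. On $\PP^N \times \PP^N$ take $L = \cO(1,0)$, $L' = \cO(0,-1)$, and a general map $f : L' \to L$. The chain $L' \to L \oplus L' \to L$ given by $(f,1)$ and the projection is transversal to $\Omega_r$, and its quiver variety is the smooth divisor $f=0$. If $x$ and $y$ are the roots of $L$ and $(L')^{-1}$, then (\ref{eqn:root}) gives
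\[ [\Omega_r]_q = \frac{x+y-(1+q)xy}{1-qxy} \,. \]
The product $H_{\mu_1}(L) H_{\mu_2}(-L')$ equals $x^iy^j$ for $\mu = ((i),(1^j))$ and vanishes for all other $\mu$. Hence $c_{(p+1),(1^{p+1})}(r;q) = -q^p - q^{p+1}$ for all $p \geq 0$.
\end{example}

Next we show that $\cS_\delta$ cannot be replaced by $\cU_\delta$ in Theorem \ref{thm:general}.

\begin{example}
Let $Q$ have eight arrows from $0$ to $1$, and take $e=(1,1)$. For odd $k$, let $Y \subset \PP^7$ be Chmutov's hypersurface, with affine equation $C_k(z_1)+\dots+C_k(z_7)=1$, where $C_k$ is the Chebyshev polynomial of degree $k$. Half of the $k-1$ critical points of $C_k$ have value $1$ and half have value $-1$. The singularities of $Y$ are therefore $\binom{7}{3}\big(\frac{k-1}{2}\big)^7$ nodes. Let $\Omega \subset \C^8$ be the cone over $Y$.

With $E_0 = \cO$ and $E_1 = \cO(1)$, any formula (\ref{eqn:general}) specializes to $[Y]_q = \sum c_i x^i$, where $c_i = c_{\emptyset,(i)}(\Omega;q)$ and $x$ is the series of a hyperplane. Write $\chi_q(Y)$ for the polynomial (\ref{eqn:genus}), and let $Y^j$ be a general linear section of $Y$ of codimension $j$. Since $\chi_q(\PP^i) = 1+q+\dots+q^i$, we obtain
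\[ c_7 = \chi_q(Y) - (1+q)\chi_q(Y^1) + q\,\chi_q(Y^2) = \chi_q(Y) + O(k^6) \,. \]
By Griffiths' formula, the middle Hodge numbers of a smooth hypersurface of degree $k$ in $\PP^7$ are asymptotic to $k^7/7!$ times the Eulerian numbers $1$, $120$, $1191$, $2416$, $1191$, $120$, $1$. A six-dimensional node is rationally smooth and has one vanishing cycle, of type $(3,3)$. So each node subtracts $q^3$ from $\chi_q$. Since
\[ \frac{2416}{5040} - \frac{35}{128} < \frac{1191}{5040} \,, \]
the coefficient of $q^3$ in $c_7$ is smaller than those of $q^2$ and $q^4$ when $k$ is large.
\end{example}

The last example shows that Theorem \ref{thm:general} is false without nilpotency.

\begin{example}
Let $Q$ have one vertex and three loops, let $e=2$, and let $\Omega$ consist of the triples of matrices with a common eigenvector. It has codimension two. Pushing forward from the projective line of eigenvectors shows that its cohomology class is $2(x_1-x_2)^2$. Here $E-M = -2E$, and both $s_2(-2E)$ and $s_{1,1}(-2E)$ are positive at $x_1=x_2=1$. So the class is not a non-negative combination of them.
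\end{example}

\section{Nearby cycles}\label{sec:nearby}

Let $\cM$ be a pure Hodge module of weight $\nu+1$ on $X \times \A^1$, and let $z$ be the coordinate on $\A^1$. Extend $\cM$ to a pure module on $X \times \PP^1$, and let $\psi\cM$ be its nearby cycles for the function $s=1/z$, with all eigenvalues of monodromy included. This is a mixed Hodge module on $X$. Its weight filtration is the monodromy filtration centered at $\nu$ \cite[5.1.6]{S88}. The Lefschetz decomposition thus gives pure modules $\cP_k$ of weight $\nu+k$ such that
\begin{equation}\label{eqn:lef}
 \gr^W \psi\cM = \bigoplus_{k \geq 0} \big( \cP_k \oplus \cP_k(1) \oplus \dots \oplus \cP_k(k) \big) \,.
\end{equation}
The next lemma is a form of Sch\"urmann's specialization theorem \cite{Sc09}.

\begin{lemma}\label{lemma:special}
We have $\kappa(\psi\cM) = \kappa(\cM)$ under the identification $K^\circ(X \times \A^1) = K^\circ X$. If $F_p\cM = 0$, then $F_p\psi\cM = 0$.
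\end{lemma}

\begin{proof}
Let $V^\bullet$ be the Kashiwara-Malgrange filtration of the extension along $s=0$. The underlying filtered module of $\psi\cM$ is $\bigoplus_{-1<\alpha\leq 0} \gr_V^\alpha$, and $s : F_pV^\alpha \to F_pV^{\alpha+1}$ is bijective for $\alpha>-1$ \cite[3.2.1]{S88}. So $\mathcal F = F_pV^{>-1}$ is a coherent sheaf without $s$-torsion. It agrees with $F_p\cM$ where $s \neq 0$, and $\mathcal F/s\mathcal F$ has a finite filtration with associated graded sheaf $F_p\psi\cM$. Both claims follow, because pullback identifies $K^\circ X$ with $K^\circ(X \times \A^1)$ and with $K^\circ(X \times \C^*)$.
\end{proof}

The constant term of the following statement is Brion's theorem \cite{Br}. The use of nearby cycles to produce equivariant sheaves on a flag variety is similar to the geometric Jacquet functor of \cite{ENV}.

\begin{prop}\label{prop:signs}
Let $Z$ be a product of Grassmannians with Schubert varieties $Z_v$, and let $Y \subset Z$ be closed of pure codimension $c$. If $[Y]_q = \sum c_v [Z_v]_q$, then $(-1)^\delta c_v \in \cS_\delta$, where $\delta = \codim Z_v - c$.
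\end{prop}

\begin{proof}
We claim that every pure module $\cM$ of weight $\nu$ on $Z$ satisfies
\begin{equation}\label{eqn:claim}
 \kappa(\cM) = \sum_v m_v\, \kappa(\IC_{Z_v}) \,, \qquad m_v \in \N[q^{\pm1}] \,, \quad m_v(q) = q^{\dim Z_v-\nu}\, m_v(q^{-1}) \,.
\end{equation}
Let $N$ be the maximal unipotent group whose orbits are the Schubert cells. Choose normal subgroups $1 = N_0 \subset N_1 \subset \dots \subset N_l = N$ with $\dim N_i = i$. We prove (\ref{eqn:claim}) for modules with an $N_i$-equivariant underlying perverse sheaf, by descending induction on $i$. If $i=l$, then $\cM = \bigoplus \IC_{Z_v} \otimes K_v$ for pure Hodge structures $K_v$ of weight $\nu - \dim Z_v$, and the claim is Hodge symmetry.

Suppose that $\cM$ is $N_{i-1}$-equivariant. Let $\eta : N_i \to \C$ be a surjective homomorphism with kernel $N_{i-1}$, and let $\gamma : \C \to N_i$ be a homomorphism splitting it. Define $a : Z \times \A^1 \to Z$ by $a(y,z) = \gamma(-z)y$, and set $\cM' = a^*\cM[1]$. Then $\cM'$ is pure of weight $\nu+1$ and $\kappa(\cM') = \kappa(\cM)$. By Lemma \ref{lemma:special} and (\ref{eqn:lef}) for $\cM'$, we have
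\[ \kappa(\cM) = \sum_k (1+q+\dots+q^k)\, \kappa(\cP_k) \,. \]
So (\ref{eqn:claim}) holds for $\cM$ if it holds for each $\cP_k$. Subquotients inherit equivariance under a connected group, so it is enough to check that $\psi\cM'$ is $N_i$-equivariant.

Let $g \in N_i$ act on $Z \times \PP^1$ by $g(y,z) = (gy, z+\eta(g))$. Then $a(g(y,z))$ is the translate of $a(y,z)$ by the element $\gamma(-z-\eta(g))\, g\, \gamma(z)$ of $N_{i-1}$. Hence $\cM'$ is $N_i$-equivariant. Near $z=\infty$ in $N_i \times Z \times \PP^1$, the pullbacks of $s$ by the action and by the projection differ by the unit $1+\eta(g)s$. This unit has a logarithm in an analytic neighborhood of the divisor $s=0$, so the two functions have isomorphic nearby cycle functors. As nearby cycles commute with smooth pullback, the two pullbacks of $\psi\cM'$ to $N_i \times Z$ are isomorphic. This proves the claim.

For $\cM = \IC_Y$ we obtain $c_v = (-q)^\delta m_v$. Thus $(-1)^\delta c_v$ has non-negative coefficients, and $c_v(q) = q^\delta c_v(q^{-1})$. It contains no negative powers of $q$, because the $[Z_v]_q$ form a basis over $\Z[[q]]$.
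\end{proof}

\section{A transition formula}\label{sec:transition}

In the proof above, the Hodge structures $K_v$ are the only obstruction to unimodality. For matrix Schubert varieties there is a degeneration in which only Tate twists occur, and whose nearby cycles can be computed.

\begin{thm}\label{thm:transition}
Let $w \in S(k,j)$ with $j \geq 1$. Then
\[ \fH_w(x_1,\dots,x_{k-1},0) = \sum_{v \in S(k,j-1)} t_{wv}\, \fH_v(x_1,\dots,x_{k-1},0) \,, \]
and $(-1)^\delta t_{wv} \in \cU_\delta$ for $\delta = \ell(v)-\ell(w)$.
\end{thm}

\begin{proof}
Let $W$ and $W'$ be the spaces of arrays of shapes $D(k,j)$ and $D(k,j-1)$. They are quotients of the space of $k \times b$ matrices, and $\BB$ acts on them. We have $W = W' \times \A^1$, where the last coordinate $z$ is the entry $(k,j)$. Let $\pi : W \to W'$ be the projection.

Each $\BB$-orbit in $W$ contains a unique placement of non-attacking rooks. The orbits $O_v$ are indexed by $v \in S(k,j)$, the rooks being the points $(i,v(i))$ that lie in $D(k,j)$, and $X_v$ is the inverse image of $\overline{O_v}$. The stabilizers are connected, since they are open subsets of linear spaces of pairs of triangular matrices. The same holds for the orbits $O'_v \subset W'$. We write $\IC_v$ and $\IC'_v$ for the intersection cohomology modules of the orbit closures.

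We first show that $\psi\IC_w$ has unipotent monodromy. The group $\BB$ acts by affine maps on the fibers of $\pi$, so the action extends to $W' \times \PP^1$, where it changes $s=1/z$ by units along $z=\infty$. It is therefore enough to examine the stalk at a rook placement $\beta \in W'$. Let the unit circle scale column $j$ with weight $1$. If $\beta$ has a rook in this column, let the circle also scale the row of this rook with weight $-1$; this is not row $k$. The action fixes $(\beta,\infty)$, preserves $\IC_w$, and scales $s$ with weight $-1$. It therefore trivializes the Milnor fibration at $(\beta,\infty)$ together with its coefficients, so the monodromy on the stalk is trivial. All non-unipotent summands of $\psi\IC_w$ thus have zero stalks and vanish.

From now on we replace $W$, $W'$, and their orbits by the associated bundles over $(\PP^N)^{k-1}$. Row $i<k$ is twisted by $\cO(1)$ from the $i$th factor, while row $k$ and the columns are untwisted. We still have $W = W' \times \A^1$, and the local statement just proved remains true.

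We compute in the Grothendieck group of mixed Hodge modules on $W'$. This is a free $\Z[\LL^{\pm1}]$-module, where $\LL$ is the twist by $(-1)$. The cone of $\pi_!\IC_w \to \pi_*\IC_w$ is the restriction to $z=\infty$ of the direct image of $\IC_w$ in $W' \times \PP^1$. Its cohomology modules in degrees $-1$ and $0$ are the kernel and cokernel of the logarithm of monodromy on the unipotent nearby cycles \cite[2.23--2.24]{S90}. By unipotence this is a map $\psi\IC_w \to \psi\IC_w(-1)$, and we get
\begin{equation}\label{eqn:cone}
 (\LL-1)\,[\psi\IC_w] = [\pi_*\IC_w] - [\pi_!\IC_w] \,.
\end{equation}

The stabilizers are connected and the base is simply connected. So each composition factor of the cohomology of $\pi_!\IC_w$ is some $\IC'_v$ tensored with a constant Hodge structure, and the class $[\pi_!\IC_w]$ is determined by its stalks. Consider the fiber of $\pi$ over the rook placement of $v \in S(k,j-1)$. If row $k$ or column $j$ contains a rook, then $v(k) \neq j$. This rook can be used to clear $z$, so the fiber lies in $O_v$. Otherwise $v(k)=j$, and the fiber lies in $O_v$ except for the point $z=0$, which is in $O_{v^+}$. By base change, the class of the stalk of $\pi_!\IC_w$ is $(-1)^{\dim O_w}$ times the right side of (\ref{eqn:gdef}), evaluated at $\LL$.

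Put $\delta = \ell(v)-\ell(w)$, so that $\dim O_w - \dim O'_v = \delta+1$. We conclude that
\begin{align*}
 [\pi_!\IC_w] &= \sum_v (-1)^{\delta+1}\, g_{wv}(\LL)\, [\IC'_v] \,, \\
 [\pi_*\IC_w] &= \sum_v (-1)^{\delta+1}\, \LL^{\delta+1} g_{wv}(\LL^{-1})\, [\IC'_v] \,.
\end{align*}
The second line follows from the first by Verdier duality, which sends $\IC_Y$ to $\IC_Y(\dim Y)$. Now (\ref{eqn:cone}) and (\ref{eqn:tdef}) give
\begin{equation}\label{eqn:psiclass}
 [\psi\IC_w] = \sum_v (-1)^\delta\, t_{wv}(\LL)\, [\IC'_v] \,.
\end{equation}

In particular, every composition factor of $\psi\IC_w$ is a Tate twist $\IC'_v(-a)$. If such a factor occurs in the module $\cP_i$ of (\ref{eqn:lef}), then comparing weights gives $2a = \delta+i$. This factor and its twists in (\ref{eqn:lef}) contribute the string $\LL^a + \LL^{a-1} + \dots + \LL^{\delta-a}$ to $(-1)^\delta t_{wv}(\LL)$. The Hodge filtration of $\IC'_v(-a)$ starts in degree $\ell(v)-a$, which is at least $\ell(w)$ by Lemma \ref{lemma:special}. So $a \leq \delta$, and $(-1)^\delta t_{wv} \in \cU_\delta$.

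Finally, apply $\kappa$ to (\ref{eqn:psiclass}). This sends $\LL$ to $q^{-1}$, and $t_{wv}(q^{-1}) = q^{-\delta}t_{wv}(q)$. Lemma \ref{lemma:special} then yields $[\overline{O_w}]_q = \sum t_{wv}\,[\overline{O'_v}]_q$. Since $N$ is arbitrary, this is the required identity.
\end{proof}

Applying the theorem to one box at a time, we obtain:

\begin{cor}\label{cor:truncate}
For $v \in S_\infty$ we have $\fH_v(x_1,\dots,x_k,0,0,\dots) = \sum_y \tau^k_{vy}\, \fH_y$. The sum is over finitely many permutations $y$ with no descent beyond $k$, and $(-1)^\delta \tau^k_{vy} \in \cU_\delta$ for $\delta = \ell(y)-\ell(v)$. \qed
\end{cor}

\section{A Yang-Baxter formula}\label{sec:yb}

In this section we extend Fomin and Kirillov's formula for Grothendieck polynomials \cite{FK} to the series $\fH_w$. Related formulas in Hecke algebras appear in \cite{LLT} and \cite{HP}, and a Billey-type formula for Kazhdan-Lusztig Schubert classes is proved in \cite{LZZ}. Fix $b$ and set
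\[ R_i(x) = 1+xu_i \,, \qquad \cA_i(x) = R_{i+b-1}(x) \cdots R_{i+1}(x) R_i(x) \,. \]

\begin{thm}\label{thm:yb}
If the diagram of $w$ fits in an $a \times b$ rectangle, then $\fH_w$ is the coefficient of $u_w$ in $\cA_1(x_1) \cA_2(x_2) \cdots \cA_a(x_a)$.
\end{thm}

For example, $H_1(x_1,x_2) = x_1+x_2-(1+q)x_1x_2+qx_1x_2(x_1+x_2)$.

\begin{proof}
Let $\Sigma$ be the set of permutations whose inverse has no descent beyond $b$. For $w \in \Sigma$, denote the coefficient in the theorem by $f_w$. By (\ref{eqn:klmult}), a product ending in $u_k$ involves only elements $u_y$ with $ys_k<y$, and similarly on the left. Hence $f_w$ is independent of $a$. For the same reason, if $h^w_{v,s_i} \neq 0$, then $v \in \Sigma$ and each descent of $v$ beyond $i+1$ is a descent of $w$. So there are finitely many such $v$. Set
\[ \theta_i = \frac{x_{i+1}-x_i}{1-(1+q)x_i+qx_ix_{i+1}} \,. \]
We will show that both $f_w$ and $\fH_w$ satisfy the recursion
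\begin{equation}\label{eqn:rec}
 s_i f_w = f_w + \theta_i \sum_v h^w_{v,s_i}\, f_v \,.
\end{equation}

The relations $u_k^2 = -(1+q)u_k$ and $u_ku_{k+1}u_k - qu_k = u_{k+1}u_ku_{k+1} - qu_{k+1}$ give the Yang-Baxter equation
\[ R_k(x_i) R_{k+1}(x_{i+1}) R_k(\theta_i) = R_{k+1}(\theta_i) R_k(x_{i+1}) R_{k+1}(x_i) \,. \]
The element $\cA_i(x_i)\cA_{i+1}(x_{i+1})$ is the product of the factors $R_k(x_i)R_{k+1}(x_{i+1})$ for $k = i+b-1, \dots, i$. Using the equation $b$ times, we find that $\cA = \cA_1(x_1) \cdots \cA_a(x_a)$ satisfies $\cA\, R_i(\theta_i) = R_{i+b}(\theta_i)\, s_i\cA$ for $a>i$. Left multiplication by $R_{i+b}$ does not change the coefficient of $u_w$ for $w \in \Sigma$. This proves (\ref{eqn:rec}) for $f_w$.

If $ws_i>w$, then $X_w$ is stable under all operations on rows $i$ and $i+1$, so $s_i\fH_w = \fH_w$ as required. Assume that $ws_i<w$. We may check (\ref{eqn:rec}) on the varieties of full flags of quotients $\C^N \to \cQ_{N-1} \to \dots \to \cQ_1$ for large $N$. If $x_k$ is the root of $L_k = \ker(\cQ_k \to \cQ_{k-1})$, then $\fH_v$ is the Hodge series of the Schubert variety of codimension $\ell(v)$. Let $\IC_v$ be its module, and let $\pi$ be the $\PP^1$-bundle which forgets $\cQ_i$. The geometric form of (\ref{eqn:klmult}) \cite{Sp}, together with $\mathsf m(w_0v,w_0w) = \mathsf m(w,v)$ \cite{KL79}, says that
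\[ \pi^*\pi_*\IC_w[1] = \IC_{ws_i} \oplus \bigoplus_{v>w,\ vs_i>v} \IC_v\big({-\tfrac{\ell(v)-\ell(w)+1}{2}}\big)^{\oplus \mathsf m(w,v)} \,. \]
Define $\partial f = \pi^*\pi_*(f \cdot (1-qT_\pi^\vee))$. Then (\ref{eqn:push}) and (\ref{eqn:klmult}) give
\[ \partial\fH_w = (1+q)\fH_w + \sum_v h^w_{v,s_i}\,\fH_v \,. \]
Now $T_\pi^\vee = L_{i+1} \otimes L_i^{-1}$ has root $\theta_i$. The usual formula for pushforward along a $\PP^1$-bundle thus reads $\partial f = s_if/\theta_i + f/s_i\theta_i$. Since $1/\theta_i + 1/s_i\theta_i = 1+q$, we get $\partial f = (1+q)f + (s_if-f)/\theta_i$. This proves (\ref{eqn:rec}) for $\fH_w$.

Suppose that the differences $f_w-\fH_w$ for $w \in \Sigma$ are not all zero. Let $q^p$ be the largest power of $q$ dividing all of them. Choose $w$ of minimal length such that the coefficient $g$ of $q^p$ in $f_w-\fH_w$ is non-zero. Modulo $q$, the constant $h^w_{v,s_i}$ vanishes unless $v=w$ or $v=ws_i<w$. So (\ref{eqn:rec}) shows that $s_ig-g$ is a multiple of $(x_{i+1}-x_i)g$ for every $i$. The lowest form of $g$ is then symmetric in infinitely many variables and involves only finitely many, so it is a constant. This is impossible, since $f_w$ and $\fH_w$ agree at $x=0$: both are one if $w$ is the identity, and zero otherwise.
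\end{proof}

\begin{cor}\label{cor:split}
The series $\fH_w$ is a polynomial, and the coefficient of each monomial of degree $k$ lies in $(-1)^{k-\ell(w)}\N[q]$. Let $x^{(n)},\dots,x^{(1)}$ be consecutive blocks of $e_n,\dots,e_1$ variables. If $w$ has no descent beyond $e_1+\dots+e_n$, then
\[ \fH_w(x^{(n)},\dots,x^{(1)}) = \sum_{v_1,\dots,v_n} h^w_{v_n,\ 1^{e_n} \times v_{n-1},\ \dots,\ 1^{e_n+\dots+e_2} \times v_1}\ \prod_{i=1}^n \fH_{v_i}(x^{(i)},0,0,\dots) \,, \]
and only finitely many terms are non-zero.
\end{cor}

\begin{proof}
The first statement follows from the theorem and (\ref{eqn:hpos}). For the second, group the factors $\cA_k(x_k)$ by blocks. This gives the asserted identity, except that $\fH_{v_i}(x^{(i)},0,\dots)$ is replaced by the coefficient of $u_{v_i}$ in $\cA_1 \cdots \cA_{e_i}$, evaluated at $x^{(i)}$. By (\ref{eqn:hpos}) there is no cancellation. As $b$ grows, the coefficients in each term increase weakly in absolute value, while the total remains $\fH_w$. So each term is independent of $b$, once $b$ is large enough for $w$. For fixed $v_1,\dots,v_n$ and large $b$, the theorem identifies this term with the one displayed.
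\end{proof}

\section{A degree bound}\label{sec:degree}

It remains to prove the estimate which gives finiteness in each Hodge degree. We use the notation $\Lambda$, $U(A,B)$, and $\GG$ from Section \ref{sec:formula}.

\begin{prop}\label{prop:degree}
Let $Y \subset U(A,B)$ be closed, irreducible, and $\GG$-stable. Let $e$ and $e'$ be the dimension vectors of the cokernels of $\beta$ and $\Hom_\Lambda(\beta,\Lambda)$ for general $\beta \in Y$. Write the series of $Y$ in terms of the roots of the bundles $A_i$ and $B_i^\vee$. Then the coefficient of $q^p$ has degree at most $e_i+p$ in each root of $B_i^\vee$, and at most $e'_i+p$ in each root of $A_i$.
\end{prop}

\begin{proof}
The functor $\Hom_\Lambda(-,\Lambda)$ identifies $U = U(A,B)$ with the space $U(B^\vee,A^\vee)$ for the opposite quiver, so it suffices to prove the first bound. Choose bases for the spaces $B_j$ and fix one basis vector of $B_i$. Write $U = U' \times W$, where $W = P(A)_i$ records the image of this vector and $U'$ records the images of the others.

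For general $\beta \in Y$, let $\beta'$ be its component in $U'$, and set $W_\beta = (\operatorname{im}\beta)_i$. This is a subspace of codimension $e_i$ in $W$. Let $S$ be a projective resolution of the closure of the set of pairs $(\beta',W_\beta)$ in $U' \times \Gr(W)$. Let $Z \subset S \times W$ be the tautological subbundle, and let $N$ be the quotient bundle on $S$, which has rank $e_i$. For $y \in W_\beta$ we have $(\beta',y) = \beta \circ g$ for an endomorphism $g$ of $P(B)$, and $g$ may be chosen invertible when $y$ is general. In this case $(\beta',y)$ belongs to $Y$ and has the same image as $\beta$. Hence the projective morphism $f : S \times W \to U$ maps $Z$ birationally onto $Y$, and $\IC_Y$ is a direct summand of $f_*\IC_Z$.

Use the scaling action on $W$ to grade all sheaves, with linear functions on $W$ in degree one. Then $N$ has degree $-1$, and the tangent bundles of $S \times W$ and $U$ are generated in degrees $0$ and $-1$. Let $c = \codim Y$. By (H4), the sheaf $\gr^F_{c+p}\IC_Y$ is a direct summand, in the derived category, of $Rf_*$ of a finite complex built from the sheaves
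\[ \cO_Z \otimes \omega_{S/U'} \otimes \det N \otimes \Sym^k N \otimes \textstyle\bigwedge^j T_{S \times W} \otimes \Sym^l f^*T_U \,, \qquad k+j+l = p \,. \]
The inclusion and projection of this summand are homogeneous on cohomology, since morphisms between equivariant $D$-modules for a connected group are equivariant. Replacing them by their parts of degree zero, we may assume that the splitting is graded.

Now resolve $\cO_Z$ by the Koszul complex $\bigwedge^\bullet N^\vee$. Each displayed sheaf is then resolved by bundles pulled back from $S$, placed in degrees between $-e_i-p$ and $0$. Since $f$ is the identity on the factor $W$, it follows that $\operatorname{Tor}^{\C[W]}_\bullet(\gr^F_{c+p}\IC_Y, \C)$ is concentrated in these degrees. The same is therefore true of $\operatorname{Tor}^{\C[U]}_\bullet(\gr^F_{c+p}\IC_Y,\C)$, which computes the equivariant class of this sheaf.

Let $L$ be the line summand of the bundle $B_i^\vee$ corresponding to the chosen basis vector, and let $x$ be its root. A generator of degree $-j$ contributes $L^{j}$ to the class of the sheaf and $L^{-j}$ to its dual. The series of $Y$ is thus a combination of the elements
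\[ q^{p}L^{-j} = q^{p}\, \frac{(1-x)^j}{(1-qx)^j} \,, \qquad 0 \leq j \leq e_i+p \,, \]
with coefficients that are power series in $q$ and the other roots. For $p' \geq p$, the coefficient of $q^{p'}$ in such an element has degree at most $j+p'-p \leq e_i+p'$ in $x$. This proves the proposition.
\end{proof}

\end{document}
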